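\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\hei}{\mathbb H}
\newcommand{\G}{\mathbb G}
\newcommand{\K}{\mathbb K}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

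\title[Weyl's tube theorem in the Heisenberg groups]{Weyl's tube theorem in the Heisenberg groups,\\ with and without characteristic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Weyl's tube theorem in the sub-Riemannian Heisenberg groups $\hei^n$, for submanifolds of every dimension: the volume of a small tube around a non-characteristic submanifold depends only on the restrictions of the horizontal metric and of the contact form. This was previously known for curves. Among step-two Carnot groups, the theorem holds exactly in the Heisenberg groups and in their quaternionic analogues.

We then admit characteristic points. For every compact smooth submanifold of $\hei^n$, with no assumption on its characteristic set, we find the cut time to leading order and give an explicit intrinsic formula for the volume of the $\ve$-tube. The formula is exact except where the induced contact form is $O(\ve)$, and there we bound its error. For non-degenerate characteristic points we obtain a Steiner--Weyl expansion, and we show that the volume is intrinsic up to $O(\ve^{Q+2})$, where $Q$ is the homogeneous dimension. This order is optimal.
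\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S\subset\R^N$ be a compact submanifold of dimension $k$. Weyl \cite{Weyl}, extending a result of Hotelling for curves \cite{Hot}, proved that for small $\ve$ the set $\T_S(\ve)$ of points within distance $\ve$ of $S$ has volume
\[
\vol(\T_S(\ve))=\sum_{0\le 2j\le k}\ve^{N-k+2j}\int_S k_{2j},
\]
where $k_{2j}$ is a universal polynomial of degree $j$ in the Riemann tensor of $S$. That the volume is a polynomial in $\ve$ is elementary. The substance of the theorem is that the volume does not change when $S$ is bent isometrically. This is why tube formulae produce curvature invariants; see \cite{Gray}.

\subsection{The sub-Riemannian setting}
The Heisenberg group $\hei^n$ is $\R^{2n}\times\R$, with coordinates $(w,z)$, contact form
\[
\nu=dz-\tfrac12\la Jw,dw\ra
\]
and metric $|dw|^2$ on $\ker\nu$. Here $J$ is the standard complex structure. We write $d$ for the sub-Riemannian distance, $\vol$ for the Lebesgue measure and $Q=2n+2$. Submanifolds are smooth, embedded, without boundary, and of positive dimension and codimension. For a Borel subset $U$ of a submanifold $S$ we set
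\[
\T_U(\ve)=\{x:\ d(s,x)=\dist_S(x)\le\ve\text{ for some }s\in U\}.
\]
A point of $S$ is \emph{characteristic} if $\nu|_S$ vanishes there. The set of such points is denoted by $\Sigma$.

Steiner formulae for non-characteristic hypersurfaces were obtained in \cite{BFF,Rit,BB}. Bossio, Rizzi and Rossi \cite{BRR} expanded the tube volume around non-characteristic submanifolds of any codimension. They also proved the analogue of Hotelling's theorem: for a non-characteristic curve in $\hei^n$, the volume depends only on the Reeb angle as a function of Riemannian arc length. They left open the analogue of Weyl's theorem in higher dimension, and expected further invariants to enter.

Characteristic points were treated by Barilari, Bellini and Rossi \cite{BBR}, for surfaces in $\hei^1$. Assuming that these points are non-degenerate and satisfy a further stability condition, they described the cut time and obtained a complete expansion, with logarithms starting at order $Q=4$.

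In this paper we prove Weyl's theorem in all dimensions, find the step-two groups in which it holds, and determine how much of it survives at characteristic points.

\subsection{Weyl's theorem}
We use the following intrinsic data.

\begin{defi}\label{def:iso}
The \emph{induced structure} of $S$ is the pair $g=|dw|^2|_S$, $\alpha=\nu|_S$. An \emph{isometry} is a diffeomorphism $f:S\to S'$ with $f^*g'=g$ and $f^*\alpha'=\alpha$. A quantity is \emph{intrinsic} if it is preserved by isometries.
\end{defi}

Up to the sign of $\alpha$, this amounts to knowing the metrics induced on $S$ by the Riemannian approximations $|dw|^2+L\nu^2$, $L>0$. For a non-characteristic curve these are the data used in \cite{BRR}. Isometric submanifolds need not be congruent. For instance, take $S\subset\hei^n$, $\psi\in C^\infty(S)$ and a unit-speed curve $\gamma$ in the real plane $\R^2\subset\mathbb C^2$. Then $(w,\gamma\circ\psi,z):S\to\hei^{n+2}$ induces $(g+d\psi^2,\alpha)$, whatever $\gamma$ is.

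\begin{theorem}[Weyl's theorem]\label{thm:weyl}
Let $f:S\to S'$ be an isometry between non-characteristic submanifolds of $\hei^n$, of any dimension. For every relatively compact Borel set $U\subset S$ and all sufficiently small $\ve>0$,
\[
\vol(\T_U(\ve))=\vol(\T_{f(U)}(\ve)).
\]
\end{theorem}

Normal geodesics turn in the direction of $J$, so they couple the tangent and normal spaces of the projection $w(S)$. One might therefore expect the volume to involve extrinsic unitary invariants of the second fundamental form. We show that the Jacobian of the normal exponential map is a determinant of size $\dim S+1$, in which $J$ appears as one more row of the second fundamental form. The Gauss tensor of this enlarged form is intrinsic, and Weyl's averaging lemma applies.

Definition \ref{def:iso} and Theorem \ref{thm:weyl} make sense in any step-two Carnot group, with $\nu$ taking values in the second layer (see Section \ref{sec:prel}). The statement then characterizes two families of groups.

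\begin{theorem}\label{thm:class}
The statement of Theorem \ref{thm:weyl} holds in a step-two Carnot group if and only if the group is a Heisenberg group or a quaternionic Heisenberg group, with its standard metric.
\end{theorem}

In particular it fails for anisotropic metrics on $\hei^n$, and for all other groups of Heisenberg type, including the octonionic one. Weyl principles of a different kind, for valuations on K\"ahler and on contact manifolds, were proved in \cite{BFSW,Fai}. They do not involve the sub-Riemannian distance.

\subsection{The tube density}\label{ss:density}
Let $S\subset\hei^n$ have dimension $k$, and put $m=2n-k$. The tensor $g$ is a Riemannian metric on the open set $S^\circ$ where $S$ is not tangent to $\partial_z$, and $\Sigma\subset S^\circ$. On $S^\circ$, norms and covariant derivatives refer to $g$, and $K$ is the symmetric part of $\nabla\alpha$. For $|h|<2\pi$ set
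\[
a(h)=\frac h2\cot\frac h2,\qquad b(h)=\frac{1-a(h)}{h^2}>0,\qquad \mathsf s(h)=\frac{\sin(h/2)}{h/2}.
\]
On $T_sS\oplus\R e_0$ we define a symmetric form $\mathsf A$, depending on $h$ and on $r\ge0$, and a tensor $\mathsf R$ with the symmetries of a curvature tensor:
\begin{equation}\label{eq:AR}
\begin{aligned}
\mathsf A(X,Y)&=a\,g(X,Y)-hK(X,Y), & \mathsf R(X,Y;Z,W)&=\mathrm{Riem}_g(X,Y;Z,W),\\
\mathsf A(X,e_0)&=-a\,\alpha(X)+\tfrac h2\,d\alpha(\alpha^\sharp,X), & \mathsf R(X,Y;Z,e_0)&=\tfrac12(\nabla_Zd\alpha)(X,Y),\\
\mathsf A(e_0,e_0)&=-b\,(h^2|\alpha|^2+r^2), & \mathsf R(X,e_0;Y,e_0)&=\tfrac14\big(\la\iota_Xd\alpha,\iota_Yd\alpha\ra-g(X,Y)\big).
\end{aligned}
\end{equation}
The sign is such that $\mathrm{Riem}_g(X,Y;X,Y)$ is the sectional curvature for orthonormal $X,Y$. Multiplying these tensors as double forms (Section \ref{ss:double}), we put
\begin{equation}\label{eq:P}
P(s,h,r)=-\mathsf s(h)^{2n}\sum_{0\le2j\le k+1}\frac{r^{2j}}{m(m+2)\cdots(m+2j-2)}\,\frac{\mathsf R^j\mathsf A^{k+1-2j}}{j!\,(k+1-2j)!}.
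\end{equation}
If $m=0$, only the term $j=0$ is present. Let $\kappa_+$ and $\kappa_-$ be the largest and smallest eigenvalues of $K$, and set
\begin{equation}\label{eq:hpm}
h_\pm(s)=\pm\pi-2\arctan(2\kappa_\pm(s))\quad\text{on }S_1:=\{s\in S^\circ:|\alpha|\le1\},\qquad h_\pm=\pm\pi\quad\text{on }S^\circ\setminus S_1.
\end{equation}
The \emph{tube density} is the intrinsic function
\begin{equation}\label{eq:W}
\mathcal W_\ve(s)=\int_{h_-(s)}^{h_+(s)}\int_{\{\xi\in\R^m:\ h^2|\alpha|^2+|\xi|^2\le\ve^2\}}P(s,h,|\xi|)\,d\xi\,dh .
\end{equation}
At a non-characteristic point the limits $h_\pm$ play no role for small $\ve$.

\subsubsection{Curves}\label{ss:curves}
For $k=1$ write $g=ds^2$ and $\alpha=\rho(s)\,ds$. Then
\[
P=\mathsf s^{2n}\Big[b\,(h^2\rho^2+r^2)(a-h\dot\rho)+a^2\rho^2+\frac{r^2}{4(2n-1)}\Big].
\]
Where $\rho\ne0$, and with $\omega_{2n}$ the volume of the unit ball of $\R^{2n}$, this gives
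\[
\mathcal W_\ve=\omega_{2n}\ve^{2n}\Big(|\rho|+\frac{\ve^2}{24|\rho|}+O(\ve^4)\Big).
\]
The second coefficient is not integrable at a simple zero of $\rho$.

\subsection{Characteristic points}
Near $\Sigma$, normal geodesics stop minimizing after arbitrarily short times. The numbers $h_\pm$ say when. We write covectors as $\la p,dw\ra+h\nu$, and parametrize the corresponding geodesics on $[0,1]$, so that they have length $|p|$.

\begin{theorem}[Cut time]\label{thm:cut}
Let $S\subset\hei^n$ be a compact submanifold. There are $C,\ve_0>0$ with the following property. Let $(p,h)$ be a covector at $s\in S_1$ which annihilates $T_sS$, with $0<|p|\le\ve_0$.
\begin{enumerate}
\item[(i)] If $h_-(s)+C|p|<h<h_+(s)-C|p|$, its geodesic is the unique minimizer from $S$ to its endpoint.
\item[(ii)] If its geodesic is a minimizer from $S$, then $h_-(s)-C|p|\le h\le h_+(s)+C|p|$.
\end{enumerate}
\end{theorem}

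Thus a unit-speed normal geodesic with vertical momentum $h_0\to\pm\infty$ has cut time $h_\pm(s)/h_0+O(h_0^{-2})$. For the surfaces $z=\frac14(b_1x^2+b_2y^2)$ in $\hei^1$ one has $2\kappa_+=\max\{b_1,b_2\}$ and $|h_0|=1/|\alpha|$, and the leading term is the cut time computed in \cite{BBR}. Here no non-degeneracy or stability is required.

\begin{theorem}[Tube formula for arbitrary submanifolds]\label{thm:formula}
Let $S\subset\hei^n$ be a compact submanifold of dimension $k$. There is $C>0$ such that, for small $\ve$, the function $U\mapsto\vol(\T_U(\ve))$ is a measure, which on $S^\circ$ has a density $\Theta_\ve$ with respect to $\vol_g$, and
\[
\Theta_\ve=\mathcal W_\ve\quad\text{where }|\alpha|>C\ve,\qquad\quad|\Theta_\ve-\mathcal W_\ve|\le C\ve^{Q+1-k}\quad\text{where }|\alpha|\le C\ve .
\]
If $S'$ is isometric to $S$, then, for a constant $C$ depending on both,
\begin{equation}\label{eq:compare}
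\big|\vol(\T_S(\ve))-\vol(\T_{S'}(\ve))\big|\le C\ve^{Q+1-k}\vol_g\{|\alpha|\le C\ve\}.
\end{equation}
\end{theorem}

Where $|\alpha|$ is comparable to $\ve$, the density has size $\ve^{Q-k}$, so the formula gains a full power of $\ve$. It covers characteristic curves, points of infinite order of degeneracy and Legendrian submanifolds.

A characteristic point is \emph{non-degenerate} if $\nabla\alpha$ is invertible there. This is a generic condition, and for surfaces in $\hei^1$ it is the non-degeneracy of \cite{BBR}.

\begin{theorem}[Steiner--Weyl formula]\label{thm:nondeg}
Let $S\subset\hei^n$ be a compact submanifold of dimension $k$ whose characteristic points are non-degenerate. As $\ve\to0^+$,
\[
\vol(\T_S(\ve))=\sum_{0\le2j\le k}c_j\,\ve^{Q-1-k+2j}+c_*\ve^Q+
\begin{cases}
c_{**}\ve^{Q+1}+O(\ve^{Q+2}),&k\text{ even},\\[2pt]
(\ell_0\ve^Q+\ell_1\ve^{Q+2})\log\ve+O(\ve^{Q+2}),&k\text{ odd},
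\end{cases}
\]
and all the coefficients are intrinsic. In particular, if $S'$ is isometric to $S$, then
\[
\vol(\T_S(\ve))-\vol(\T_{S'}(\ve))=O(\ve^{Q+2}).
\]
\end{theorem}

For curves, the proof and Section \ref{ss:curves} give $\ell_0=-\frac{\omega_{2n}}{12}\sum_{q\in\Sigma}|\dot\rho(q)|^{-1}$. Finally, Weyl's theorem does fail at characteristic points, exactly at the first order that Theorem \ref{thm:nondeg} leaves open.

\begin{theorem}\label{thm:sharp}
For every $n\ge1$ there are isometric closed curves $S,S'\subset\hei^n$ with non-degenerate characteristic points, and $c>0$, such that $\vol(\T_S(\ve))-\vol(\T_{S'}(\ve))\ge c\,\ve^{Q+2}$ for all small $\ve$.
\end{theorem}

Unlike \cite{BBR}, we do not give an expansion to all orders at characteristic points. We also do not know whether the exponent in \eqref{eq:compare} is optimal for degenerate characteristic sets.

\subsection{Organization of the paper}
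Section \ref{sec:prel} collects classical facts. Part 1 is algebraic: we compute the Jacobian in Section \ref{sec:jac}, and prove Theorems \ref{thm:weyl} and \ref{thm:class} in Sections \ref{sec:weyl} and \ref{sec:class}. Part 2 concerns characteristic points. Theorems \ref{thm:cut}, \ref{thm:formula}, \ref{thm:nondeg} and \ref{thm:sharp} are proved in Sections \ref{sec:cut}, \ref{sec:formula}, \ref{sec:nondeg} and \ref{sec:sharp}.

\section{Preliminaries: step-two groups, geodesics and double forms}\label{sec:prel}

A step-two Carnot group is $\G=V_1\times V_2$, where $V_1$ is Euclidean and $V_2\neq0$, with the law
\[
(w,z)\star(w',z')=(w+w',z+z'+\tfrac12[w,w']).
\]
The bracket $\Lambda^2V_1\to V_2$ is onto. For $h\in V_2^*$ define the skew map $J_h$ by $\la J_hv,v'\ra=h([v,v'])$. We fix a basis of $V_2$ and write $J_h=\sum_{\mu=1}^lh_\mu J_\mu$. The Heisenberg group has $l=1$ and $J_h=hJ$. In the quaternionic Heisenberg group, $V_1$ is a quaternionic vector space with its standard scalar product, and the $J_h$ are the left multiplications by imaginary quaternions.

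Put $\nu=dz-\frac12[w,dw]$. The induced structure $(g,\alpha)$ of a submanifold is defined as before, and
\begin{equation}\label{eq:dalpha}
h(d\alpha(X,Y))=-\la J_h\,dw(X),dw(Y)\ra .
\end{equation}
A submanifold is non-characteristic if $\alpha:T_sS\to V_2$ is onto for every $s$.

\subsection{Geodesics}
The covector $\la p,dw\ra+h\circ\nu$ at $s$ is denoted by $(p,h)$. Its normal geodesic is the horizontal curve from $s$ with $\dot w(t)=e^{tJ_h}p$, and $\exp_s(p,h)$ is the point reached at $t=1$. For $\|J_h\|<2\pi$ set
\[
M_h=\frac{J_h}{e^{J_h}-1}=A_h-\tfrac12J_h,\qquad A_h=\frac{J_h}2\coth\frac{J_h}2 .
\]
For $s,x\in\G$ write $(v,\zeta)=s^{-1}\star x$, and define
\[
\Psi(s,h,x)=\tfrac12\la A_hv,v\ra+h(\zeta).
\]
This is the phase function of Gaveau \cite{Gav}, see also \cite{BGG}, called the reference function by Li \cite{Li}. The next lemma is known from these works.

\begin{lemma}\label{lem:Psi}
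Let $\|J_h\|<2\pi$. Then $\Psi(s,h,x)\le\frac12d(s,x)^2$. Moreover, $x=\exp_s(p,h)$ if and only if $p=M_hv$ and $\partial_h\Psi=0$. In this case $\Psi=\frac12|p|^2$.
\end{lemma}
\begin{proof}
On paths $\gamma:[0,1]\to V_1$ from $0$ to $v$, the functional $\frac12\int|\dot\gamma|^2-h(\frac12\int[\gamma,\dot\gamma])$ is strictly convex, by Wirtinger's inequality. Its minimizer satisfies $\dot\gamma(t)=e^{tJ_h}M_hv$, and its minimum is $\frac12\la A_hv,v\ra$. The horizontal lift of $\gamma$ from the origin ends at $(v,\frac12\int[\gamma,\dot\gamma])$, which gives the inequality. Differentiating the minimum in $h$ gives the rest.
\end{proof}

In $\hei^n$ we have $A_h=a(h)$ and $M_h=\mathsf s(h)^{-1}e^{-hJ/2}$, and we use the following classical facts \cite{ABB,BGG}. A nonconstant geodesic is length-minimizing if and only if $|h|\le2\pi$, and it is the only minimizer between its endpoints if $|h|<2\pi$. Where $v\neq0$,
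\begin{equation}\label{eq:max}
\tfrac12d(s,x)^2=\max_{|h|<2\pi}\Psi(s,h,x).
\end{equation}
The maximum is non-degenerate and is attained at the $h$ of the minimizing geodesic, which has the sign of $\zeta$. There $\frac12d^2$ is smooth, its differential in $x$ is the final covector, and its differential in $s$ is minus the initial one. Consequently $d^2$ is locally Lipschitz in the Euclidean sense. Also, $d$ depends only on $|v|$ and $|\zeta|$, increases strictly with $|\zeta|$, and equals $|v|$ when $\zeta=0$.

\subsection{The normal exponential map}\label{ss:tubular}
Let $\A S$ be the bundle of covectors annihilating $TS$, and let $E:\A S\to\G$ be the restriction of $\exp$. A nonconstant minimizer from $S$ is the geodesic of a covector in $\A S$, provided that its base point is non-characteristic or that $\G=\hei^n$. This is the transversality condition of the maximum principle, see \cite[Sec.~2]{BRR}.

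We use the tubular neighborhood theorem \cite[Thm.~1.1]{BRR}: if $S$ is non-characteristic and $U\subset S$ is relatively compact, then for small $\ve$ the map $E$ is a diffeomorphism on a neighborhood of $\{\lambda\in\A S|_U:|p|\le\ve\}$, and each of these geodesics is the unique minimizer from $S$ to its endpoint.

\subsection{Double forms}\label{ss:double}
Let $W$ be a Euclidean space of dimension $N$. The algebra $\bigoplus_j\Lambda^jW^*\otimes\Lambda^jW^*$, with the wedge product in each factor, is commutative. Bilinear forms have degree one and curvature tensors have degree two. We identify elements of degree $N$ with numbers, so that $\mathsf A^N/N!=\det\mathsf A$. The \emph{Gauss tensor} of a symmetric form $\B$ with values in a Euclidean space is
\[
\mathsf R_\B(X,Y;Z,Z')=\la\B(X,Z),\B(Y,Z')\ra-\la\B(X,Z'),\B(Y,Z)\ra .
\]
The following is Weyl's averaging lemma \cite{Weyl}; see \cite[Ch.~4]{Gray}.

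\begin{lemma}\label{lem:avg}
Let $\mathsf A$ and $\B$ be symmetric forms on $W$ with values in $\R$ and $\R^m$. The mean of $\det(\mathsf A-\la\xi,\B\ra)$ over the sphere $|\xi|=r$ is
\[
\sum_{0\le2j\le N}\frac{r^{2j}}{m(m+2)\cdots(m+2j-2)}\,\frac{\mathsf R_\B^j\,\mathsf A^{N-2j}}{j!\,(N-2j)!}.
\]
\end{lemma}
\begin{proof}
Expand $(\mathsf A-\sum\xi_i\B_i)^N/N!$. Odd powers of $\sum\xi_i\B_i$ have mean zero. The mean of the power $2j$ is $r^{2j}(2j-1)!!\,(\sum\B_i^2)^j/(m(m+2)\cdots(m+2j-2))$. Finally, $\sum\B_i^2=2\mathsf R_\B$.
\end{proof}

\part{Weyl's theorem}

\section{The Jacobian of the normal exponential map}\label{sec:jac}

Let $S$ be a $k$-dimensional submanifold of a step-two group. In local coordinates write $w_i=\partial_iw$, $w_{ij}=\partial_i\partial_jw$ and $\alpha_i=\alpha(\partial_i)$. Latin indices refer to $S$ and Greek indices to $V_2$. The fiber $\A_sS$ is the kernel of the linear map
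\[
L(p,h)=\big(\la p,w_i\ra+h(\alpha_i)\big)_{i=1}^k,
\]
which is onto $\R^k$ because $(dw,\alpha)$ is injective on $T_sS$. Let $d\lambda$ be the Lebesgue measure on $\A_sS$ normalized by $dp\,dh=d\lambda\,dL$.

\begin{lemma}\label{lem:jac}
Where $\|J_h\|<2\pi$, we have $E^*\vol=|\J|\,ds\,d\lambda$ with $\J=(-1)^l\det\mathcal H/\det M_h$. Here $\mathcal H$ is the Hessian of $\Psi$ in the variables $(s,h)$ at $x=E(s,p,h)$. With $v=M_h^{-1}p$, its entries are
\begin{equation}\label{eq:hess}
\begin{aligned}
\mathcal H_{ij}&=\la A_hw_i,w_j\ra-\tfrac12h(\partial_i\alpha_j+\partial_j\alpha_i)-\la p,w_{ij}\ra,\\
\mathcal H_{i\mu}&=-\alpha_i^\mu-\la(\partial_\mu M_h)M_h^{-1}p,w_i\ra,\qquad\quad
\mathcal H_{\mu\mu'}=\tfrac12\la(\partial_\mu\partial_{\mu'}A_h)v,v\ra .
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
For $x=(w_x,z_x)$ we have $v=w_x-w$ and $\zeta=z_x-z-\frac12[w,w_x]$. Along $S$, therefore, $dv=-dw$ and $d\zeta=-\alpha+\frac12[v,dw]$. Hence
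\begin{equation}\label{eq:dPsi}
\partial_i\Psi=-\la M_hv,w_i\ra-h(\alpha_i)=-L_i(M_hv,h).
\end{equation}
Differentiating again, and symmetrizing in $i,j$, gives \eqref{eq:hess}.

The function $\Psi_0=\Psi-h(z_x)$ does not depend on $z_x$. By Lemma \ref{lem:Psi} and \eqref{eq:dPsi}, the map $(s,p,h)\mapsto(L,\exp_s(p,h))$ is the composition of
\[
(s,p,h)\mapsto(s,h,w_x),\quad w_x=w(s)+M_h^{-1}p,\qquad\text{and}\qquad(s,h,w_x)\mapsto(L,z_x,w_x)=(-\partial_s\Psi_0,-\partial_h\Psi_0,w_x).
\]
Their Jacobians are $\pm\det M_h^{-1}$ and $\pm\det\mathcal H$. Restricting to $L=0$ proves the claim.
\end{proof}

Suppose that $S$ is non-characteristic. At $\lambda=0$ the matrix $\mathcal H$ has blocks $g$, $-\alpha$ and $0$. Since $\alpha$ is onto and $g$ is positive on $\ker\alpha$, its signature is $(k,l)$, and so $\J>0$. Moreover $|h|\le C|p|$ on $\A S$, locally uniformly. By Section \ref{ss:tubular}, for $U$ relatively compact in a chart and $\ve$ small,
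\begin{equation}\label{eq:volJ}
\vol(\T_U(\ve))=\int_U\int_{\A_sS\cap\{|p|\le\ve\}}\J\,d\lambda\,ds .
\end{equation}

\section{The enlarged Gauss equation. Proof of Theorem \ref{thm:weyl}}\label{sec:weyl}

Theorem \ref{thm:weyl}, and its quaternionic version, follow from \eqref{eq:volJ} and the next proposition. In it, characteristic points are allowed and $g$ may be degenerate.

\begin{prop}\label{prop:intrinsic}
Let $\G$ be a Heisenberg or quaternionic Heisenberg group. Let $\varphi(h,|p|)$ be a bounded Borel function with compact support in $\{\|J_h\|<2\pi\}\times[0,\infty)$. Then $\int_{\A_sS}\varphi\J\,d\lambda$ is determined by the germ of $(g,\alpha)$ at $s$ in the chosen coordinates.
\end{prop}
\begin{proof}
The space $\K=\mathrm{span}\{I,J_1,\dots,J_l\}$ is a division algebra of similarities of $V_1$, closed under transposition. It contains $M_h$, hence also $q_\mu=((\partial_\mu M_h)M_h^{-1})^T$. The map $A_h$ is a scalar, and $|v|/|p|$ depends only on $h$. So \eqref{eq:hess} reads
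\[
\mathcal H=\mathcal H_0-\la p,\B\ra,\qquad \B_{ij}=w_{ij},\quad\B_{i\mu}=\B_{\mu i}=q_\mu w_i,\quad\B_{\mu\mu'}=0,
\]
where $\mathcal H_0$ depends only on $(g,\alpha)$, $h$ and $|p|$. We fix $h$ and study the $V_1$-valued symmetric form $\B$.

\emph{Step 1: the products of the entries of $\B$ with the $w_j$ are intrinsic.} The functions $\Gamma_{ii',j}=\la w_{ii'},w_j\ra$ equal $\frac12(\partial_ig_{i'j}+\partial_{i'}g_{ij}-\partial_jg_{ii'})$. Furthermore,
\begin{equation}\label{eq:q}
\la qw_i,w_j\ra\ \text{ is intrinsic for every }q\in\K,
\end{equation}
since it is $g_{ij}$ for $q=I$ and is given by \eqref{eq:dalpha} for $q=J_\mu$.

\emph{Step 2: the Gauss tensor of $\B$ is intrinsic.} The components with four Latin indices are
\[
\la w_{ii'},w_{jj'}\ra-\la w_{ij'},w_{ji'}\ra=\partial_j\Gamma_{ii',j'}-\partial_i\Gamma_{ji',j'} .
\]
Up to symmetries, those with exactly one Greek index have the form $\la w_{ii'},qw_j\ra-\la qw_i,w_{ji'}\ra$ with $q=q_\mu$. This expression is linear in $q$. It equals $\Gamma_{ii',j}-\Gamma_{ji',i}$ for $q=I$, and $-\partial_{i'}\la qw_i,w_j\ra$ for skew $q$, so it is intrinsic by \eqref{eq:q}. In a component with two or more Greek indices, each product either vanishes or has the form
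\[
\la q_\mu w_i,q_{\mu'}w_j\ra=\la q_{\mu'}^Tq_\mu w_i,w_j\ra .
\]
This is intrinsic by \eqref{eq:q}, because $\K$ is an algebra.

\emph{Step 3: averaging.} Split $V_1=T\oplus N$ orthogonally, with $T=dw(T_sS)$. Accordingly write $p=p^T+\xi$ and $\B=\B^T+\B^N$. The Euclidean space $T$ is identified with $T_sS/\ker g$, so it is intrinsic, as is $\dim N$. By Step 1, $\B^T$ is intrinsic. By Step 2, so is $\mathsf R_{\B^N}=\mathsf R_\B-\mathsf R_{\B^T}$.

The equation $L=0$ does not involve $\xi$. Hence $(\A_sS,d\lambda)$ is the product of an intrinsic measured space of pairs $(p^T,h)$ with $(N,d\xi)$. Fix $(p^T,h)$ and $|\xi|$. Then $\varphi$, $\det M_h$ and $\mathcal H_0-\la p^T,\B^T\ra$ are fixed and intrinsic. By Lemma \ref{lem:avg}, the mean of $\det\mathcal H$ over the sphere in $N$ is intrinsic.
\end{proof}

\subsection{The explicit form in $\hei^n$}
Let $s\in S^\circ$, and use normal coordinates of $g$ at $s$. Then $w_{ij}=\II_{ij}$ is the second fundamental form of the immersion $w$, and $\dim N=m$. The fiber $\A_sS$ is parametrized by $(\xi,h)\in N\times\R$, with
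\[
p=\xi-h\,dw(\alpha^\sharp),\qquad|p|^2=h^2|\alpha|^2+|\xi|^2,\qquad ds\,d\lambda=d\!\vol_g\,d\xi\,dh .
\]
One computes $M_h'M_h^{-1}=hb-\frac12J$ and $\frac12a''\mathsf s^2=-b$. Using \eqref{eq:dalpha}, formula \eqref{eq:hess} becomes
\begin{equation}\label{eq:Hbeta}
\mathcal H=\begin{pmatrix}H&-\beta\\-\beta^T&-b|p|^2\end{pmatrix},\qquad
\begin{aligned}H&=a\,g-hK-\la\xi,\II\ra,\\ \beta&=a\,\alpha-\tfrac h2\iota_{\alpha^\sharp}d\alpha+\tfrac12\la\xi,J\,dw\ra .\end{aligned}
\end{equation}
Therefore
\begin{equation}\label{eq:Jheis}
\J=\mathsf s^{2n}\big(b|p|^2\det H+\mathrm{adj}(H)(\beta,\beta)\big).
\end{equation}
In the notation \eqref{eq:AR}, we have $\mathcal H=\mathsf A-\la\xi,\B^N\ra$ for $r=|\xi|$, where
\[
\B^N(X,Y)=\II(X,Y),\qquad\B^N(X,e_0)=\tfrac12(J\,dw(X))^N,\qquad\B^N(e_0,e_0)=0 .
\]
The Gauss tensor of $\B^N$ is $\mathsf R$. Indeed, the first line of \eqref{eq:AR} is the Gauss equation, and the second is the covariant derivative of \eqref{eq:dalpha}. The third follows by subtracting the tangential parts from $\la J\,dw(X),J\,dw(Y)\ra=g(X,Y)$. By Lemma \ref{lem:avg},
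\begin{equation}\label{eq:mean}
\text{the mean of $\J$ over the sphere $|\xi|=r$ is }P(s,h,r).
\end{equation}

\section{The other step-two groups. Proof of Theorem \ref{thm:class}}\label{sec:class}

Sufficiency was proved in Section \ref{sec:weyl}. Conversely, assume that the statement of Theorem \ref{thm:weyl} holds in $\G$. We test it on linear submanifolds. Given $u_1,\dots,u_l\in V_1$, let $S$ be a small neighborhood of the origin in
\[
\Big\{\Big(\sum_iz_iu_i,\ z\Big):z\in V_2\Big\}.
\]
In the coordinates $z$ we have $g_{ij}=\la u_i,u_j\ra$ and $\alpha=dz-\frac12\sum z_i[u_i,u_j]\,dz_j$. So $S$ is non-characteristic, and its induced structure depends only on the \emph{data} $\la u_i,u_j\ra$ and $[u_i,u_j]$.

\begin{lemma}\label{lem:XY}
The number $2X-Y$ depends only on the data, where
\[
X=\sum_{i,j}\la J_iu_i,J_ju_j\ra,\qquad Y=\sum_{i,j}\la J_iu_j,J_ju_i\ra .
\]
\end{lemma}
\begin{proof}
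Each Taylor coefficient in $\ve$ of the inner integral in \eqref{eq:volJ} is continuous in $s$. By assumption, its integral over any small ball depends only on the data. Hence so does its value at $s=0$.

At $s=0$ we have $h_i=-\la p,u_i\ra$ and $d\lambda=dp$. Write $\J=1+\J_1(p)+\J_2(p)+O(|p|^3)$, with $\J_j$ homogeneous of degree $j$. Integrating over the ball $|p|\le\ve$, we see that the trace of the quadratic form $\J_2$ depends only on the data. To compute it we use
\[
\det M_h^{-1}=1+\tfrac1{24}\tr J_h^2+O(|h|^4),\qquad(\partial_\mu M_h)M_h^{-1}=-\tfrac12J_\mu-\tfrac16J_\mu J_h+\tfrac1{12}J_hJ_\mu+O(|h|^2).
\]
By \eqref{eq:hess}, the blocks of $\mathcal H$ are $g+O(|p|^2)$, $-(I+B)$ and $-D$, where
\[
B_{i\mu}=\la(\partial_\mu M_h)M_h^{-1}p,u_i\ra,\qquad D_{\mu\mu'}=\tfrac1{12}\la J_\mu p,J_{\mu'}p\ra+O(|p|^3).
\]
Thus $(-1)^l\det\mathcal H=\det(I+B)^2(1+\tr(gD))+O(|p|^3)$, and
\[
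\J=1+2\tr B+2(\tr B)^2-\tr B^2+\tr(gD)+\tfrac1{24}\tr J_h^2+O(|p|^3).
\]
Put $Z=\sum\la u_i,u_j\ra\tr(J_i^TJ_j)$. The quadratic parts of the five nonconstant terms have traces
\[
-\tfrac13X+\tfrac16Y,\qquad\tfrac12X,\qquad-\tfrac14Y,\qquad\tfrac1{12}Z,\qquad-\tfrac1{24}Z,
\]
respectively. Their sum is $\frac1{12}(2X-Y)+\frac1{24}Z$, and $Z$ depends only on the data.
\end{proof}

First take $u_1=u$ and all other $u_i$ equal to zero. The only datum is $|u|$, and $2X-Y=|J_1u|^2$. Since the basis of $V_2$ is arbitrary, every $J_h$ is a similarity. The map $h\mapsto J_h$ is injective, so we can choose the basis so that
\[
J_iJ_j+J_jJ_i=-2\delta_{ij}I .
\]
That is, $\G$ is of Heisenberg type in the sense of Kaplan \cite{Kap}.

Next take $i\ne j$, $u_i=u$, $u_j=u'$, and the other vectors equal to zero. Then
\[
2X-Y=|u|^2+|u'|^2+6\la J_iJ_ju,u'\ra .
\]
So $\la J_iJ_ju,u'\ra$ depends only on $|u|$, $|u'|$, $\la u,u'\ra$ and $[u,u']$. Let $|u|=1$. If $u'$ is orthogonal to $u,J_1u,\dots,J_lu$, then the pairs $(u,u')$ and $(u,-u')$ have the same data, whence $\la J_iJ_ju,u'\ra=0$. Also $J_iJ_ju\perp u$, since $J_iJ_j$ is skew. It follows that
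\[
J_iJ_ju=\sum_\mu\la J_iJ_ju,J_\mu u\ra\,J_\mu u ,
\]
which is the $J^2$ condition of \cite{CDKR}. The data of the pair $(u,J_\mu u)$ do not depend on the unit vector $u$, so neither do the coefficients in this sum. Hence $J_iJ_j\in\mathrm{span}\{J_\mu\}$.

Therefore $\K=\mathrm{span}\{I,J_1,\dots,J_l\}$ is an associative algebra whose nonzero elements are invertible. By the theorem of Frobenius, $\K$ is the algebra of complex numbers or of quaternions. The space $V_1$ is an orthogonal sum of lines $\K u$. So $\G$ is a Heisenberg or quaternionic Heisenberg group. \qed

\part{Characteristic points}

From now on $S\subset\hei^n$ is compact of dimension $k$, and constants depend only on $S$. The set $S_1$ is a compact subset of $S^\circ$. On it, the functions $|h_\pm|$ are bounded away from $0$ and $2\pi$, and they are Lipschitz near $\Sigma$.

\section{The cut time. Proof of Theorem \ref{thm:cut}}\label{sec:cut}

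The argument is a perturbation of the classical criterion for global minimizers of a quadratic function on a ball, see \cite{MS}. For $s\in S_1$ set
\[
\mathfrak m(h)=a(h)-\max_{|e|=1}hK_s(e,e),\qquad|h|<2\pi .
\]
This function is concave, $\mathfrak m(0)=1$, and its zeros are $h_\pm(s)$. By concavity it is positive exactly on $(h_-,h_+)$, and
\[
2\pi|\mathfrak m(h)|\ge\dist(h,\{h_-,h_+\}).
\]
It is therefore enough to show that $\mathfrak m(h)>C|p|$ implies unique minimality, and that minimality implies $\mathfrak m(h)\ge-C|p|$. In the second claim we may assume $0<|h|<2\pi$. Indeed, a minimizer with $|h|=2\pi$ is then excluded by applying the claim to its initial segments.

Let $\ve=|p|\le\ve_0$ and $x=E(s,p,h)$. Let $\gamma:[0,4\ve]\to S^\circ$ be a unit-speed $g$-geodesic with $\gamma(0)=s$ and $\dot\gamma(0)=e$. Write $(v(t),\zeta(t))=\gamma(t)^{-1}\star x$, so that $|v|\le5\ve$, and put $\psi(t)=\Psi(\gamma(t),h,x)$. By Lemma \ref{lem:Psi} and \eqref{eq:dPsi}, we have $\psi(0)=\ve^2/2$, $\psi'(0)=0$ and
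\begin{equation}\label{eq:psi''}
\psi''=a-hK(\dot\gamma,\dot\gamma)-\la M_hv,\II(\dot\gamma,\dot\gamma)\ra=a-hK_s(e,e)+O\big((1+|a|)\ve\big).
\end{equation}

\emph{Proof of (i).} Assume $\mathfrak m(h)>C\ve$. Then $a$ is bounded, and for $C$ large $\psi''>0$ along every such $\gamma$. Let $s'\in S$ satisfy $s'\neq s$ and $d(s',x)\le\ve$. Then $d(s,s')\le2\ve$. Since $S$ is compact and embedded, for $\ve_0$ small $s'$ lies in a normal ball around $s$ on which $|w(s')-w(s)|\ge\frac12\dist_g(s,s')$. Hence $s'=\gamma(t)$ for some $\gamma$ and some $0<t\le4\ve$. But then
\[
\tfrac12d(s',x)^2\ge\psi(t)>\tfrac12\ve^2,
\]
a contradiction. So $s$ is the only nearest point to $x$, and the minimizing geodesic from $s$ is unique because $|h|<2\pi$.

\emph{Proof of (ii).} Assume that $s$ is a nearest point to $x$. Note that $0<|v(0)|<\ve$ and $h\zeta(0)>0$. We claim that for every unit vector $e$,
\begin{equation}\label{eq:claim}
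a-hK_s(e,e)\ge-C(1+|a|)\ve .
\end{equation}

Suppose first that $v(0)$ is not orthogonal to $dw(T_sS)$. By continuity and evenness in $e$, it suffices to treat those $e$ with $\la v(0),dw(e)\ra>0$. The function $|v(t)|^2$ has derivative in $[-2\ve,0)$ at $t=0$, and second derivative $2-2\la v,\II(\dot\gamma,\dot\gamma)\ra\ge1$. So there is $t_1\in(0,4\ve]$ with $|v(t_1)|=|v(0)|$ and $|v|<\ve$ on $[0,t_1]$. The function $\zeta$ cannot vanish on this interval, since otherwise $d(\gamma(t),x)=|v(t)|<\ve$. Hence $h\zeta(t_1)>0$. As $d(\gamma(t_1),x)\ge d(s,x)$ and the distance increases strictly with $|\zeta|$, we get $h\zeta(t_1)\ge h\zeta(0)$, that is, $\psi(t_1)\ge\psi(0)$. So $\psi''\ge0$ somewhere, and \eqref{eq:claim} follows from \eqref{eq:psi''}.

To treat the remaining case, observe that by \eqref{eq:max} and \eqref{eq:Hbeta} the Hessian at $s$ of $\frac12d(\cdot,x)^2|_S$ is the Schur complement
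\begin{equation}\label{eq:schur}
H+\frac{\beta\otimes\beta}{b|p|^2}\ \ge0 .
\end{equation}
If $v(0)\perp dw(T_sS)$, then $|v|^2$ and $\Psi=\frac12a|v|^2+h\zeta$ are both critical at $s$. Hence so is $\zeta$, and so is $\partial_h\Psi=\frac12a'|v|^2+\zeta$. This means $\beta=0$. Then $H\ge0$, which gives \eqref{eq:claim} again.

Finally, $a\le1$ and $hK$ is bounded. So for $\ve_0$ small, \eqref{eq:claim} forces $a$ to be bounded. Hence $\mathfrak m(h)\ge-C\ve$. \qed

\section{The volume of the tube. Proof of Theorem \ref{thm:formula}}\label{sec:formula}

Let $\M\subset\A S$ be the set of covectors, with $p\neq0$, whose geodesics are minimizers from $S$. Consider those with $|p|\le\ve$, for $\ve$ small.

Over $S\setminus S_1$ we apply Section \ref{ss:tubular} to $S\setminus\Sigma$. There every covector with $0<|p|\le\ve$ belongs to $\M$ and satisfies $|h|\le\ve$, and \eqref{eq:volJ} holds. Over $S_1$, the elements of $\M$ satisfy $|h|<2\pi$ by Theorem \ref{thm:cut}, and $\J\ge0$ on them by \eqref{eq:Jheis} and \eqref{eq:schur}.

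The function $\frac12\dist_S^2$ is locally Lipschitz, hence differentiable almost everywhere. Let $x=E(\lambda)$ be a point of differentiability, with $\lambda\in\M$ based at $s$. The smooth function $\frac12d(s,\cdot)^2$ touches $\frac12\dist_S^2$ from above at $x$. So the final covector of the geodesic is the differential of $\frac12\dist_S^2$, and this determines $\lambda$. Thus almost every point of the tube has exactly one preimage in $\M$. By the area formula and Lemma \ref{lem:jac},
\begin{equation}\label{eq:area}
\vol(\T_U(\ve))=\int_U\int_{\M\cap\A_sS\cap\{|p|\le\ve\}}\J\,d\lambda\,ds .
\end{equation}
This is a measure in $U$, and on $S^\circ$ its density $\Theta_\ve$ is the inner integral.

By \eqref{eq:mean}, $\mathcal W_\ve(s)$ is the same integral with $\M$ replaced by $\{h_-<h<h_+\}$. Covectors with $p=0$ do not contribute: either $h=0$, or $\alpha=0$ and $\J=0$. On $S^\circ\setminus S_1$ the two integrals agree. On $S_1$, by Theorem \ref{thm:cut}, their domains differ only within the layer
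\[
\{|p|\le\ve,\ \dist(h,\{h_-,h_+\})\le C\ve\}.
\]
In the layer $|h|$ is bounded away from $0$ and $2\pi$. Since $|h||\alpha|\le|p|$, the layer is empty unless $|\alpha|\le C'\ve$. In that case it has measure $O(\ve^{m+1})$, and on it $\beta=O(\ve)$ and $\J=O(\ve^2)$ by \eqref{eq:Hbeta} and \eqref{eq:Jheis}. Hence
\[
|\Theta_\ve-\mathcal W_\ve|\le C\ve^{m+3}=C\ve^{Q+1-k}.
\]
Estimate \eqref{eq:compare} follows, since $\mathcal W_\ve$ is intrinsic and the contribution of $S\setminus S_1$ is intrinsic by Proposition \ref{prop:intrinsic}. \qed

\begin{remark}
Let $S$ be a hypersurface bounding a domain. On $S^\circ$ the two sides of $S$ correspond to the two signs of $h$. So the same proof gives the density of the half-tube, by restricting \eqref{eq:W} to one sign of $h$.
\end{remark}

\section{Non-degenerate characteristic points. Proof of Theorem \ref{thm:nondeg}}\label{sec:nondeg}

The set $\Sigma$ is now finite. Fix $q\in\Sigma$ and translate it to the origin. Choose smooth orthonormal frames of $TS$ and $N$ near $q$. By non-degeneracy, the components $y\in\R^k$ of $\alpha$ are coordinates near $q$. Let $F(y)$ be the corresponding parametrization of $S$, and write $d\!\vol_g=\mathsf v(y)\,dy$. Then $\theta=(y,\xi,h)\in\R^k\times\R^m\times\R$ are coordinates on $\A S$, in which
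\[
|p|^2=h^2|y|^2+|\xi|^2 .
\]
If $|y|>R\ve/2$ and $|p|\le2\ve$, then $|h|\le4/R$. We fix $R$ so large that, for small $\ve$, all such covectors give unique minimizers and have $\J>0$. This is possible by Theorem \ref{thm:cut} and \eqref{eq:Jheis}. Let $\chi$ be a smooth radial function with $\chi=1$ for $|y|\le R$ and $\chi=0$ for $|y|\ge2R$. We split
\begin{equation}\label{eq:split}
\vol(\T_S(\ve))=V_{\rm out}(\ve)+\ve^Q\sum_{q\in\Sigma}I_q(\ve),\qquad I_q(\ve)=\ve^{-Q}\int\chi(y/\ve)\,\Theta_\ve\,d\!\vol_g .
\end{equation}
The term $V_{\rm out}$ does not involve the cut time, and it is intrinsic by Proposition \ref{prop:intrinsic}.

\subsection{The inner part}
Theorem \ref{thm:formula} determines $I_q$ up to $O(\ve)$. We gain one more order from a symmetry of the blow-up.

\begin{lemma}\label{lem:inner}
We have $I_q(\ve)=I_q(0)+O(\ve^2)$, where the constant $I_q(0)$ is intrinsic.
\end{lemma}
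\begin{proof}
For $\eta\neq0$ let $\delta_\eta(w,z)=(\eta w,\eta^2z)$, and set
\[
F_\eta(y)=\delta_\eta^{-1}F(\eta y),\qquad E_\eta(y,\xi,h)=\delta_\eta^{-1}E(\eta y,\eta\xi,h).
\]
Since $F(0)=0$ and $dz|_S$ vanishes at $q$, the map $F_\eta$ extends smoothly across $\eta=0$. So does $E_\eta$, which equals $\exp_{F_\eta(y)}\lambda_\eta$ for a covector $\lambda_\eta(\theta)$ depending smoothly on $(\eta,\theta)$. It is the normal exponential map of $S_\eta=\delta_\eta^{-1}S$. Up to a constant sign, its Jacobian is $\J_\eta=\eta^{-2}\mathsf v(\eta y)\J(\eta y,\eta\xi,h)$. The involution
\begin{equation}\label{eq:inv}
(\eta,y,\xi,h)\mapsto(-\eta,-y,-\xi,h)
\end{equation}
preserves $\J_\eta$, $|p|$ and $\chi$, and it transforms $F_\eta$, $\lambda_\eta$ and $E_\eta$ by the isometry $\delta_{-1}$.

For small $\eta>0$ let $u_\eta=\frac12\dist_{S_\eta}^2$, which is locally Lipschitz in $(\eta,x)$. On $\{u_\eta<2\}$ put $\chi_\eta(x)=\chi(y)$ if $F_\eta(y)$ is a nearest point to $x$, and $\chi_\eta(x)=0$ if no nearest point lies in the chart. This function is well defined and smooth in $(\eta,x)$. Indeed, a nearest point in the chart with $|y|>R/2$ is the only one, and it depends smoothly on $(\eta,x)$ by the choice of $R$. Near any other $x$ the function $\chi_\eta$ is constant, by upper semicontinuity of the set of nearest points.

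Let $\Phi$ be smooth and non-increasing, with $\Phi=1$ on $(-\infty,\frac12]$ and $\Phi=0$ on $[1,\infty)$. Set
\[
I_\Phi(\eta)=\int\chi_\eta\,\Phi(u_\eta)\,dx .
\]
This function is locally Lipschitz for $\eta>0$. Let $\M_\eta$ be the set of minimizing covectors of $S_\eta$. At almost every $(\eta,x)$, writing $x=E_\eta(\theta)$ with $\theta\in\M_\eta$, we have
\[
\partial_\eta u_\eta=-\lambda_\eta(\partial_\eta F_\eta),\qquad\partial_\eta\chi_\eta=-d\chi\big((DE_\eta)^{-1}\partial_\eta E_\eta\big).
\]
The first identity holds because $\frac12d(F_{\eta'}(y),x)^2$ touches $u_{\eta'}(x)$ from above at $\eta'=\eta$. Changing variables as in \eqref{eq:area}, we get for almost every $\eta$
\begin{equation}\label{eq:I'}
I_\Phi'(\eta)=\int_{\M_\eta}\Big(\Phi'(\tfrac12|p|^2)f_1(\eta,\theta)+\Phi(\tfrac12|p|^2)f_2(\eta,\theta)\Big)d\theta,
\end{equation}
where
\[
f_1=-\chi\J_\eta\,\lambda_\eta(\partial_\eta F_\eta),\qquad f_2=-\J_\eta\,d\chi\big((DE_\eta)^{-1}\partial_\eta E_\eta\big).
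\]
Both functions are smooth across $\eta=0$, the second by Cramer's rule. They are supported in $|y|\le2R$. Each contains one derivative in $\eta$, so each changes sign under \eqref{eq:inv}.

By Theorem \ref{thm:cut}, on the support of the integrand $\M_\eta$ differs from $\M_0=\{h_-(q)<h<h_+(q)\}$ only where $|h-h_\pm(q)|\le C\eta$, up to a null set. Moreover, uniformly in $\Phi$,
\[
\int|\Phi'(\tfrac12|p|^2)|\,dy\,d\xi\le C\quad\text{for each $h$ near }h_\pm(q),\qquad\int_{|y|\le2R,\ |h|\le2\pi}|\Phi'(\tfrac12|p|^2)|\,d\theta\le C .
\]
For the first bound, use polar coordinates in $(hy,\xi)$. For the second, let $\mathfrak v(r)$ be the measure of $\{|p|\le r,\ |y|\le2R,\ |h|\le2\pi\}$. Scaling $(\xi,h)$ gives $\mathfrak v(tr)\le t^{m+1}\mathfrak v(r)$ for $t\ge1$, so $\mathfrak v$ is Lipschitz on $[1,2]$.

We may therefore replace $\M_\eta$ by $\M_0$ and $f_i(\eta,\cdot)$ by $f_i(0,\cdot)$ in \eqref{eq:I'}, with an error $O(\eta)$ independent of $\Phi$. The resulting integral vanishes, because its integrand is odd in $(y,\xi)$. Hence $|I_\Phi'|\le C\eta$. As $\eta\to0$, $I_\Phi(\eta)$ tends to $\int_{\M_0}\chi\Phi\J_0\,d\theta$. Integrating in $\eta$, and letting $\Phi$ decrease to the indicator function of $(-\infty,\frac12]$, we obtain
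\[
|I_q(\ve)-I_q(0)|\le C\ve^2,\qquad I_q(0):=\int_{\M_0\cap\{|p|\le1\}}\chi\J_0\,d\theta .
\]
By \eqref{eq:mean}, the mean of $\J_0$ over $|\xi|=r$ is $\lim_{\eta\to0}\eta^{-2}\mathsf v(\eta y)P(\eta y,h,\eta r)$. So $I_q(0)$ is intrinsic.
\end{proof}

\subsection{The outer part}
The logarithms arise by the same mechanism as in \cite{BBR}. Localize $V_{\rm out}$ with fixed cut-off functions, radial in $y$ near each $q$. Away from $\Sigma$, rescale the fibers in \eqref{eq:volJ}. They have dimension $m+1=Q-1-k$ and are symmetric, so this part is $\ve^{m+1}$ times a smooth even function of $\ve$.

Near $q$ write $y=r\vartheta$ with $|\vartheta|=1$, and substitute $\sigma=\ve/r$, $h=\sigma u$, $\xi=r\sigma\xi'$. The density becomes
\[
\Theta_\ve=\ve^{m+1}r^{-1}\int_{u^2+|\xi'|^2\le1}\J(r\vartheta,\,r\sigma\xi',\,\sigma u)\,du\,d\xi' .
\]
By \eqref{eq:Jheis}, $\J$ vanishes to second order at $(y,\xi)=0$. After integration in $\vartheta$, the contribution to $V_{\rm out}$ is therefore
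\begin{equation}\label{eq:outer}
\ve^{m+1}\int_0^\infty(1-\chi(r/\ve))\,r^kG(\ve/r,r)\,dr,
\end{equation}
where $G(\sigma,r)$ is smooth for $|\sigma|\le1/R$ and compactly supported in $r\in\R$. It is even in $\sigma$, as one sees by changing the sign of $(u,\xi')$. It is even in $r$, as one sees by changing the sign of $(\vartheta,\xi')$.

Take $2N>k+3$ and write
\[
G=\sum_{j<N}\sigma^{2j}G_j(r)+\sigma^{2N}\tilde G(\sigma,r).
\]
Since $\tilde G(\sigma,r)=\tilde G(\sigma,0)+O(r^2)$, the last term contributes to \eqref{eq:outer}
\[
\ve^Q\int_0^\infty(1-\chi(t))\,t^{k-2N}\tilde G(1/t,\ve t)\,dt=\mathrm{const}\cdot\ve^Q+O(\ve^{Q+2}).
\]
The $j$-th term contributes $\ve^{Q-1-k+2j}\int(1-\chi(r/\ve))r^{k-2j}G_j(r)\,dr$. Expand the even function $G_j$ to high order at $0$. The integral is a constant, plus a multiple of $\ve^{k+1-2j+2i}$ for each monomial $r^{2i}$, plus a remainder of high order. When this exponent is zero the power is replaced by $\log\ve$, which requires $k$ to be odd.

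Thus, modulo $O(\ve^{Q+2})$, $V_{\rm out}$ is a linear combination of the powers $\ve^{Q-1-k+2j}$, of $\ve^Q$ and, for odd $k$, of $\ve^Q\log\ve$ and $\ve^{Q+2}\log\ve$. With \eqref{eq:split} and Lemma \ref{lem:inner}, this proves the expansion.

For isometric submanifolds we can use the same $R$ and $\chi$. Then $V_{\rm out}$ and the constants $I_q(0)$ coincide, so the volumes differ by $O(\ve^{Q+2})$. Hence all the coefficients agree. \qed

\section{Failure of invariance at order $Q+2$. Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $\Gamma$ be a smooth simple closed curve of length $\ell$ in a complex line of $\R^{2n}$, parametrized by arc length. We take it straight near $s=0$ and $s=\ell/2$, and an arc of a unit circle near $s=\ell/4$ and $s=3\ell/4$. Let $\rho$ be a smooth $\ell$-periodic function which vanishes only at $0$ and $\ell/2$, is affine with slope $\pm1$ near these points, and satisfies $\int\rho=-\frac12\int\la J\Gamma,\dot\Gamma\ra$. Define $S$ by $w(s)=\Gamma(s)$ and $S'$ by $w(s)=\Gamma(s+\ell/4)$, with
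\[
\dot z=\rho+\tfrac12\la Jw,\dot w\ra
\]
in both cases. These are closed embedded curves with $g=ds^2$ and $\alpha=\rho\,ds$. Near the characteristic points, the projection of $S$ is straight and that of $S'$ is circular.

\subsection{An intrinsic upper bound and its defect}
The ball of radius $\ve$ at the origin is $\{|v|\le\ve,\ |\zeta|\le\phi(|v|)\}$, where $\phi(\ve)=0$. By \eqref{eq:max},
\[
t(r):=-\frac{\phi'(r)}r=\frac12\cot\tau,\qquad\text{where }r=\ve\,\frac{\sin\tau}\tau,\quad0<\tau<\pi .
\]
The function $t$ increases from $-\infty$ to $+\infty$, it is integrable at $r=\ve$, and $rt\ge-\ve$.

Fix $w_x$ within distance $\ve$ of $\Gamma$ and not on $\Gamma$, and put $v=w_x-w(s)$. For small $\ve$ the set $\{s:|v|\le\ve\}$ is an interval. On it define
\[
T^\pm(s)=z(s)+\tfrac12\la Jw(s),w_x\ra\pm\phi(|v|).
\]
The vertical line over $w_x$ meets the tube in the segment $[\min T^-,\max T^+]$. With $v_1=\la v,\dot w\ra$ and $v_2=\la v,J\dot w\ra$,
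\begin{equation}\label{eq:dT}
\dot T^\pm=\rho+\tfrac12v_2\pm t(|v|)\,v_1 .
\end{equation}
For a function $f$ on $[s_1,s_2]$ put $\mathcal D(f)=\frac12(\Var f-2\max f+f(s_1)+f(s_2))$. This is nonnegative, and it vanishes when $f$ is unimodal. Since $T^+=T^-$ at the endpoints,
\[
\max T^+-\min T^-=\tfrac12(\Var T^++\Var T^-)-\mathcal D(T^+)-\mathcal D(-T^-).
\]
By \eqref{eq:dT} and Fubini's theorem, $\int\Var T^\pm\,dw_x=\int\!\int_{|v|\le\ve}|\rho+\frac12v_2\pm tv_1|\,dv\,ds$ is the same for $S$ and $S'$. Hence
\begin{equation}\label{eq:defect}
\vol(\T_S(\ve))-\vol(\T_{S'}(\ve))=D_{S'}-D_S,\qquad D:=\int\big(\mathcal D(T^+)+\mathcal D(-T^-)\big)\,dw_x .
\end{equation}

Write $w_x=w(y)+\xi$ with $\xi\perp\dot w(y)$. Only points with $|\rho(y)|\le C\ve$ contribute to $D$. Indeed, if $|\rho(y)|>C\ve$ with $C$ large, then \eqref{eq:dT} and $rt\ge-\ve$ force $t$ to be large and positive at any critical point of $\pm T^\pm$. There the second derivative is at most $O(1)-t(1-O(\ve))<0$, so $\pm T^\pm$ is unimodal.

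\subsection{The defect near a characteristic point}
Dilate by $1/\ve$, which divides $D$ by $\ve^Q$. The radius becomes $1$, we have $\rho(s)=\pm s$, and the projected curve has constant curvature $\eta$. Here $\eta=0$ for $S$ and $|\eta|=\ve$ for $S'$. Put $s=y+\sigma$ and $\xi_2=\la\xi,J\dot w(y)\ra$. Then
\[
v_1=-(1-\eta\xi_2)\frac{\sin\eta\sigma}\eta,\qquad1-\eta v_2=(1-\eta\xi_2)\cos\eta\sigma,
\]
with $v_1=-\sigma$ and $v_2=\xi_2$ when $\eta=0$. So $v_1$ is odd in $\sigma$, while $v_2$ and $|v|$ are even. Moreover $dw_x=(1-\eta\xi_2)\,dy\,d\xi$ and $dv=(1-\eta\xi_2)\,d\sigma\,d\xi$. Inverting, we find
\[
\sigma=-v_1\mathfrak n_\eta(v),\qquad\mathfrak n_\eta=1+\eta v_2+\eta^2\big(v_2^2-\tfrac13v_1^2\big)+O(\eta^3).
\]
Fix $\xi$. By \eqref{eq:dT}, up to additive constants, the two functions $\pm T^\pm$ are $f(\sigma)+\varkappa y\sigma$, one for each $\varkappa\in\{1,-1\}$. Here $f$ does not depend on $y$, and the odd part of $f'$ is $-v_1(\varkappa\mathfrak n_\eta-t)$.

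Let $\hat f$ be the concave envelope of $f$. We claim that
\begin{equation}\label{eq:envelope}
\int_\R\mathcal D(f+y\sigma)\,dy=\frac12\int(f'-\hat f')^2\,d\sigma .
\end{equation}
The functions $f+y\sigma$ and $\hat f+y\sigma$ have the same maximum and endpoint values, and the second is unimodal. So $2\mathcal D(f+y\sigma)=\int(|f'+y|-|\hat f'+y|)\,d\sigma$. Only the components of $\{f<\hat f\}$ contribute. On each of them $\hat f'$ is a constant $c$, equal to the mean of $f'$. So the integrand may be replaced by $|f'+y|-\sgn(c+y)(f'+y)\ge0$. The integral of this in $y$ is $(f'-c)^2$, which proves \eqref{eq:envelope}.

Since $\hat f'$ is non-increasing, its odd part is nonpositive for $\sigma>0$. Also $-v_1$ has the sign of $\sigma$. Keeping only the odd part of $f'-\hat f'$, we get
\[
\int(f'-\hat f')^2\,d\sigma\ge\int v_1^2\,(\varkappa\mathfrak n_\eta-t)_+^2\,d\sigma .
\]
Equality holds when $\eta=0$. In that case $f'=\mathrm{const}+\sigma(\varkappa-t)$ and $\hat f'=\mathrm{const}-\sigma(t-\varkappa)_+$, with the same constant. Integrating in $\xi$, we see that each characteristic point contributes to $\ve^{-Q}D$ at least
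\[
\mathfrak d(\eta)=\frac12\sum_{\varkappa=\pm1}\int_{|v|\le1}v_1^2\big(\varkappa\mathfrak n_\eta(v)-t(|v|)\big)_+^2\,dv,
\]
with equality when $\eta=0$.

The function $x\mapsto x_+^2$ is $C^{1,1}$, and it is smooth away from $0$. So we can expand $\mathfrak d$ to second order by dominated convergence. The terms linear in $\mathfrak n_\eta-1$ are $O(\eta^3)$, because $v_1^2v_2$ and $v_1^2v_2^2-\frac13v_1^4$ have mean zero on spheres. What remains is
\[
\mathfrak d(\eta)=\mathfrak d(0)+\frac{\eta^2}2\sum_{\varkappa=\pm1}\int_{\{t(|v|)<\varkappa\}}v_1^2v_2^2\,dv+o(\eta^2),
\]
and the coefficient of $\eta^2$ is positive. Hence $D_{S'}-D_S\ge c\,\ve^{Q+2}$ for small $\ve$, and \eqref{eq:defect} concludes the proof. \qed

\end{document}
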